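\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{pro}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem*{mthm}{\bf Main Theorem}
\newtheorem*{mcor}{\bf Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title[Lyubeznik numbers via a free resolution]
{Lyubeznik numbers of projective schemes via a minimal free resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the local ring at the vertex of a cone over a projective scheme in
characteristic $p>0$. W.~Zhang proved that each Lyubeznik number
$\lambda_{i,j}(A)$ is the dimension of the Frobenius stable part of a double Ext
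module. We give a short proof, valid over every field of characteristic $p$, by
computing both numbers from one minimal free resolution. The proof needs no local
duality, no inverse limits, and no structure theorem for local cohomology modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $R=k[x_0,\dots,x_n]$ have the standard grading, and put
$\fm=(x_0,\dots,x_n)$. Let $\iota:X\hookrightarrow\mathbb{P}^n_k$ be a closed
embedding with homogeneous defining ideal $I$, and let $A=(R/I)_\fm$. The Lyubeznik
numbers of $A$, introduced in Section 4 of \cite{l1}, are
\[
\lambda_{i,j}(A)=\dim_k\Ext^i_{R_\fm}\big(k,H^{n+1-j}_{I}(R_\fm)\big).
\]

Lyubeznik asked in \cite{l2} whether these numbers are determined by $X$. In
positive characteristic, W.~Zhang first showed that they take finitely many values
as $\iota$ varies \cite{z1}, and then that they are independent of $\iota$
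\cite{z2}. A second proof of independence, by perverse $\mathbb{F}_p$-sheaves, is in
\cite{bblsz}. In characteristic zero the answer is negative \cite{rsw}. Both of
Zhang's results rest on one formula for $\lambda_{i,j}(A)$, and the purpose of this
paper is to prove that formula by elementary means.

Suppose that $k$ has characteristic $p>0$. An \emph{action of Frobenius} on a module
$V$ over $k$ or $R$ is an additive map $f:V\to V$ with $f(cv)=c^pf(v)$ for all
scalars $c$. Writing $\langle S\rangle$ for the $k$-span of a set $S$, we define the
\emph{stable part} of $V$ by
\[
V_s=\bigcap_{e\geq1}\langle f^e(V)\rangle .
\]
The formula is stated in \cite{z1} and \cite{z2} for perfect $k$. In that case
$f^e(V)$ is already a subspace, so $V_s=\bigcap_e f^e(V)$, which is the definition
used there. We will not need $k$ to be perfect.

Fix $0\leq i,j\leq n+1$ (this covers the range $0\leq i,j\leq\dim X+1$), and set
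\[
\cM=\Ext^{n+1-i}_R\big(\Ext^{n+1-j}_R(R/I,R),R\big).
\]
The surjection $R/I^{[p]}\to R/I$ gives $\cM$ a natural action of Frobenius, which
we recall in \eqref{action} below.

\begin{mthm}[W.~Zhang \cite{z1}]
Let $k$ be a field of characteristic $p>0$, and let $A$ and $\cM$ be as above. Then
\[
\lambda_{i,j}(A)=\dim_k(\cM_s).
\]
\end{mthm}

The space $\cM_s$ lies in the degree-$0$ piece $\cM_0$ (Lemma \ref{stable}), whose
dimension is bounded in terms of $X$ (Proposition \ref{bound}). So we also recover
the consequence drawn in \cite{z1}.

\begin{mcor}
For a fixed projective scheme $X$ over a field of characteristic $p>0$, each
$\lambda_{i,j}(A)$ takes finitely many values as the embedding varies.
\end{mcor}

The proof in \cite{z1} computes the graded inverse limit of the Frobenius pull-backs
$F^e(\cM)$ in two ways. One way extends $k$ to its algebraic closure, finds a basis
of $\cM_s$ fixed by $f$, and proceeds by induction and Mittag-Leffler arguments. The
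other applies graded Matlis duality and local duality to the theorem that
$H^i_\fm(H^{n+1-j}_I(R))$ is a sum of $\lambda_{i,j}(A)$ copies of the injective
hull of $k$ (for the graded form of that theorem, see \cite{yz}). The formula
reappears as Theorem 1.2 of \cite{z2}, where graded inverse limits and local duality
are again among the tools. The sharper equality $\lambda_{i,j}(A)=\dim_k\cM_0$ for
$F$-pure rings is proved in \cite{dgn}.

Our proof uses none of these ingredients. We take the minimal free resolution $P$ of
$T=\Ext^{n+1-j}_R(R/I,R)$ and let Frobenius act on the complex $C=\Hom_R(P,R)$. Put
$t=n+1-i$, so that $\cM=H^t(C)$, and put $W=C^t/\fm C^t$. Then
\[
\lambda_{i,j}(A)=\dim_kW_s=\dim_k\cM_s .
\]
The first equality holds because $\lambda_{i,j}(A)$ is the dimension of a Tor
module, which $P$ and its Frobenius pull-backs compute. The second holds because a
power of $f$ kills the degree-$0$ piece of $\fm C$. Beyond linear algebra and the
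basic properties of Ext, Tor and graded resolutions, we use only the self-duality of
the Koszul complex and the freeness of $R$ over $R^p$. We have not found this
argument in the literature; the earlier ideas behind it are credited in Section 4.

Section 2 contains two facts that hold in any characteristic, the second of which
is needed only for the Corollary. Section 3 proves the Main Theorem.

\section{Two characteristic-free results}

In this section $k$ is an arbitrary field. From now on we write
\[
t=n+1-i,\qquad T=\Ext^{n+1-j}_R(R/I,R),\qquad H=H^{n+1-j}_I(R).
\]
Thus $T$ is a finitely generated graded module and $\cM=\Ext^t_R(T,R)$. We begin
with a standard observation.

\begin{lem}\label{tor}
$\lambda_{i,j}(A)=\dim_k\Tor^R_t(k,H)$.
\end{lem}

\begin{proof}
Local cohomology and $\Ext^i_R(k,-)$ commute with localization, and $\Ext^i_R(k,H)$
is killed by $\fm$. Hence $\lambda_{i,j}(A)=\dim_k\Ext^i_R(k,H)$. The Koszul complex
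$K$ on $x_0,\dots,x_n$ is a free resolution of $k$. The wedge product gives
isomorphisms $\Hom_R(K_q,R)\cong K_{n+1-q}$ that respect the differentials up to
sign. Tensoring with $H$ and taking homology gives
$\Ext^i_R(k,H)\cong\Tor^R_{n+1-i}(k,H)$.
\end{proof}

The next proposition plays no part in the proof of the Main Theorem. It is a weak
form of Theorem 2.5 in \cite{z1}, and we abridge the computation given there.

\begin{pro}\label{bound}
There is an upper bound for $\dim_k\cM_0$ that depends only on $X$, $i$ and $j$.
\end{pro}

\begin{proof}
We use three standard facts, in which $N$ is a finitely generated graded $R$-module.
\begin{enumerate}
\item[(a)] $\Ext^{n+1-q}_R(N,R(-n-1))_0$ is the $k$-dual of $H^q_\fm(N)_0$
(Theorem 3.6.19 in \cite{bh}).
\item[(b)] $H^0_\fm(N)_0\subset N_0$, and for $q\geq1$ the space $H^q_\fm(N)_0$ is a
quotient of $H^{q-1}(\mathbb{P}^n_k,\widetilde N)$ (Theorem A4.1 in \cite{e}).
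\item[(c)] If $g:X\to\Spec k$ is the structure map and
$\omega_X^\bullet=g^!\cO_{\Spec k}$, then
$\mathcal{E}xt^{n+q}(\iota_*\cO_X,\omega_{\mathbb{P}^n_k})\cong
\iota_*\mathcal{H}^q(\omega_X^\bullet)$ (Theorem III.8.7 in \cite{rd}).
\end{enumerate}
Take $N=T(-n-1)$. By (a), $\dim_k\cM_0=\dim_kH^i_\fm(N)_0$. For $i\geq1$, (b) and
(c) bound this by $\dim_kH^{i-1}(X,\mathcal{H}^{1-j}(\omega_X^\bullet))$. For $i=0$
it is at most $\dim_kN_0$, which equals $\dim_kH^j_\fm(R/I)_0$ by (a). By (b), the
last number is at most $\dim_kH^{j-1}(X,\cO_X)$ if $j\geq1$, and at most $1$ if
$j=0$.
\end{proof}

\section{The proof of the main theorem}

In this section $k$ is any field of characteristic $p>0$. For a matrix $D$, we write
$D^{[p^e]}$ for the matrix of $p^e$-th powers of its entries. This operation respects
sums and products of matrices.

We first recall the action of Frobenius on $\cM$. Let $F$ denote extension of scalars
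along the Frobenius map $R\to R$, so that $r\otimes r'm=r(r')^p\otimes m$ in $F(N)$.
The functor $F$ is exact, because $R$ is free over $R^p$. It carries a free module
with basis $\{v_\nu\}$ to a free module with basis $\{1\otimes v_\nu\}$, and in these
bases it turns a matrix $D$ into $D^{[p]}$. In particular $F(R)=R$ and
$F^e(R/I)=R/I^{[p^e]}$, where $I^{[p^e]}$ is generated by the $p^e$-th powers of the
elements of $I$. For graded $N$ we grade $F(N)$ by
$\deg(r\otimes m)=\deg r+p\deg m$.

Let $Q$ be a resolution of a finitely generated graded module $N$ by graded free
modules of finite rank. Then $F(Q)$ resolves $F(N)$, and
$r\otimes\phi\mapsto rF(\phi)$ is an isomorphism of complexes
$F(\Hom_R(Q,R))\to\Hom_R(F(Q),R)$. On cohomology it gives degree-preserving
isomorphisms, natural in $N$,
\begin{equation}\label{basechange}
F(\Ext^q_R(N,R))\cong\Ext^q_R(F(N),R),\qquad 1\otimes[\phi]\mapsto[F(\phi)].
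\end{equation}
The surjection $R/I^{[p]}\to R/I$ therefore induces a degree-preserving map
\[
\theta:T\longrightarrow\Ext^{n+1-j}_R(R/I^{[p]},R)\cong F(T).
\]
The natural action of Frobenius on $\cM$, as defined in \cite{z1}, is the composite
\begin{equation}\label{action}
f:\ \cM\xrightarrow{m\mapsto1\otimes m}F(\cM)\cong\Ext^t_R(F(T),R)
\xrightarrow{\Ext^t_R(\theta,R)}\cM .
\end{equation}
The map $\theta$ also determines $H$. Indeed, the ideals $I^{[p^e]}$ are cofinal with
the powers of $I$, so $H=\varinjlim_e\Ext^{n+1-j}_R(R/I^{[p^e]},R)$. By the
naturality of \eqref{basechange}, this reads
\begin{equation}\label{limit}
H\cong\varinjlim\big(T\xrightarrow{\theta}F(T)\xrightarrow{F(\theta)}F^2(T)
\longrightarrow\cdots\big).
\end{equation}

We need one lemma from linear algebra.

\begin{lem}\label{stable}
Let $V$ and $V'$ be $k$-vector spaces with actions of Frobenius $f$.
\begin{enumerate}
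\item[(a)] If $V=\bigoplus_{l\in\mathbb{Z}}V_l$ and $f(V_l)\subset V_{pl}$ for all
$l$, then $V_s=(V_0)_s$.
\item[(b)] Let $V$ and $V'$ be finite dimensional, and let $\pi:V\to V'$ be a linear
map commuting with $f$. If $f^a(\ker\pi)=0$ and $f^a(V')\subset\pi(V)$ for some $a$,
then $\pi$ maps $V_s$ isomorphically onto $V'_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The subspace $\langle f^e(V)\rangle$ is graded, vanishes in degrees not divisible
by $p^e$, and has degree-$0$ piece $\langle f^e(V_0)\rangle$. Now intersect over $e$.

(b) The subspaces $\langle f^e(V)\rangle$ decrease, so they equal $V_s$ for $e\gg0$,
and likewise for $V'$. Apply $f^e$ with $e\gg0$ to the inclusions
$f^a(V')\subset\pi(V)\subset V'$ and take spans. This gives $\pi(V_s)=V'_s$. We also
have $\langle f(V_s)\rangle=\langle f^{e+1}(V)\rangle=V_s$. So $f$ carries a basis of
$V_s$ to a basis of $V_s$, and hence $f$ is injective on $V_s$. Since $f^a$ kills
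$\ker\pi$, it follows that $V_s\cap\ker\pi=0$.
\end{proof}

Now let $P$ be the minimal graded free resolution of $T$. Minimality means that the
matrices of its differentials have entries in $\fm$. Lift $\theta$ to a
degree-preserving chain map $u:P\to F(P)$. On the complex $C=\Hom_R(P,R)$, whose
differential we call $\delta$, define
\[
f(\phi)=F(\phi)\circ u_q\qquad\text{for }\phi\in C^q=\Hom_R(P_q,R).
\]
This is an action of Frobenius on each $C^q$, and it multiplies degrees by $p$. It
commutes with $\delta$ because $u$ is a chain map. By the formula in
\eqref{basechange}, the action it induces on $H^t(C)=\cM$ is \eqref{action}. It also
induces an action on the finite dimensional graded vector space
\[
W=C^t/\fm C^t .
\]
We compare each side of the Main Theorem with $W_s$.

\begin{pro}\label{lambda-W}
$\lambda_{i,j}(A)=\dim_kW_s$.
\end{pro}

\begin{proof}
Choose a basis of $P_t$, say with $b$ elements. Let $U$ be the $b\times b$ matrix of
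$u_t:P_t\to F(P_t)$, acting on columns. Let $B$ be its reduction modulo $\fm$, and
put
\[
B_e=B^{[p^{e-1}]}\cdots B^{[p]}B .
\]
The elements of $C^t$ are rows $\phi\in R^b$, and $f(\phi)=\phi^{[p]}U$. Hence
$f^e(w)=w^{[p^e]}B_e$ for $w\in W=k^b$, and $\langle f^e(W)\rangle$ is the row space
of $B_e$. Writing $\rho=\dim_kW_s$, we conclude that $\rank B_e=\rho$ for all
$e\gg0$.

On the other hand, $F^e(P)$ is a free resolution of $F^e(T)$ whose differentials
vanish modulo $\fm$, so $\Tor^R_t(k,F^e(T))=k\otimes_RF^e(P_t)=k^b$. The chain map
$F^e(u)$ lifts $F^e(\theta)$. Since Tor commutes with direct limits, \eqref{limit}
gives
\[
\Tor^R_t(k,H)\cong\varinjlim\big(k^b\xrightarrow{B}k^b\xrightarrow{B^{[p]}}k^b
\xrightarrow{B^{[p^2]}}\cdots\big).
\]
The map from term $l$ to term $l+e$ of this system has matrix $(B_e)^{[p^l]}$. Its
minors are the $p^l$-th powers of those of $B_e$, so it has rank $\rho$ for $e\gg0$.
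Thus the image of every term in the limit has dimension $\rho$. The limit is the
increasing union of these images, so it has dimension $\rho$ as well. Now apply
Lemma \ref{tor}.
\end{proof}

\begin{pro}\label{M-W}
$\cM_s\cong W_s$.
\end{pro}

\begin{proof}
Choose $a$ so large that the finitely generated graded modules $C^t$ and $C^{t+1}$
vanish in degrees $\leq-p^a$. For $q=t,t+1$ we have
$f^a(\fm C^q)\subset\fm^{p^a}C^q$, and the right side lies in positive degrees. As
$f$ preserves degree $0$, we get
\begin{equation}\label{nil}
f^a\big((\fm C^q)_0\big)=0\qquad\text{for }q=t,\,t+1 .
\end{equation}

By minimality, $\delta(C)\subset\fm C$. So reducing cocycles modulo $\fm$ gives a
well-defined linear map $\pi:\cM_0\to W_0$, which commutes with $f$. A class in
$\ker\pi$ is represented by an element of $(\fm C^t)_0$, so $f^a(\ker\pi)=0$ by
\eqref{nil}. If $\phi\in(C^t)_0$, then $\delta\phi\in(\fm C^{t+1})_0$, so
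$\delta(f^a\phi)=f^a(\delta\phi)=0$ by \eqref{nil}. Thus $f^a\phi$ is a cocycle,
which shows that $f^a(W_0)\subset\pi(\cM_0)$. Both $\cM_0$ and $W_0$ are finite
dimensional, so Lemma \ref{stable} yields
\[
\cM_s=(\cM_0)_s\cong(W_0)_s=W_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Propositions \ref{lambda-W} and \ref{M-W},
\[
\lambda_{i,j}(A)=\dim_kW_s=\dim_k(\cM_s).\qedhere
\]
\end{proof}

\section{Acknowledgment}

The Main Theorem, the Corollary, the action \eqref{action} and the observation that
$\cM_s\subset\cM_0$ are due to W.~Zhang \cite{z1}. The presentation \eqref{limit} was
used to study Bass numbers by Huneke and Sharp \cite{hs}, and $\theta$ is a
generating morphism in the sense of Lyubeznik \cite{l3}. Lemma \ref{stable} belongs
to the standard theory of $p$-linear maps; compare Section 1 of \cite{lcd} and
Section 4 of \cite{l3}. Proposition \ref{lambda-W} can be viewed as a matrix form of
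the compatibility of generating morphisms with derived pull-back, here to the origin,
in the theory of Emerton and Kisin \cite{ek}. The Koszul homology of $F$-finite
modules, of which $\Tor^R_t(k,H)$ is an instance, was studied by Puthenpurakal
\cite{p}. For squarefree monomial ideals, \`Alvarez Montaner and Vahidi \cite{av}
read Lyubeznik numbers off a minimal free resolution, namely that of the Alexander
dual ideal. No result of these papers is assumed in Section 3.

\end{document}
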